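\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of confinement]{A short proof of confinement for area-tilted Brownian polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caputo, Ioffe and Wachtel proved that ordered Brownian paths above a wall, with area tilts that grow geometrically down the stack, stay at bounded height however many paths there are and however long they run. We give a short self-contained proof, which also yields exponential moments and a logarithmic envelope. It resamples one path on a window of fixed length, and needs only the reflection principle and the shift formula for Gaussian measures.
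\end{abstract}

\maketitle

\section{Area-tilted polymers and their confinement}

\subsection{Introduction}
Consider $n$ ordered Brownian paths above a hard wall, and charge the $i$-th path from the top $a\lambda^{i-1}$ per unit of area below it, where $a>0$ and $\lambda>1$. This ensemble was proposed in \cite{CIW} as a model for the level lines of the low-temperature Solid-On-Solid (SOS) surface above a wall \cite{CLMST}. For $n=1$ its long-time limit is the Ferrari--Spohn diffusion \cite{FS}. For large $n$ every path pushes up those above it, and the unequal tilts destroy the determinantal structure.

The main theorem of \cite{CIW} says that the top path is nevertheless confined, uniformly in $n$ and in the length of the time interval. It is the starting point for the construction and study of the infinite ensemble \cite{CIW2,DLZ,CG,BCG}. The purpose of this note is to prove it by elementary means.

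\subsection{Earlier proofs and related ideas}
The proof in \cite{CIW} has three ingredients. Stochastic domination for the whole ensemble, obtained from lattice approximations and coupled Markov chains as in \cite{CH}, reduces the problem to one path above a curved floor. A Girsanov transform flattens the floor. The Airy eigenfunction expansion then controls the partition functions of that path.

Later works prove sharper tail bounds by longer arguments. Caputo and Ganguly \cite{CG} find the optimal tail of the stationary ensemble, with the estimates of \cite{CIW} as an input. Hegde, Kim and Serio \cite{HKS} treat random walks, using monotonicity, a ballot theorem and a recursively built family of curved ceilings. Chen, Hegde, Kim and Serio \cite{CHKS} treat the SOS level lines themselves, by a double induction over lines and shrinking intervals.

We keep from \cite{CIW} the induction over the paths and the use of Brownian scaling. Raising the floor and the endpoints of a path to a flat level on a window is also a known device; see \cite{HKS,CHKS}. Our simplification is to bound a local exponential moment by half of itself plus the same moment of the floor. This removes the curved barriers, the spectral theory and the partition function estimates. Such self-bounding inequalities are the mechanism of Dobrushin's existence criterion for Gibbs measures \cite{Dob}; see \cite{KPR} for an exponential version.

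In place of the domination theorems of \cite{CH,CIW} we need only a weak comparison of two single bridges. We prove it directly, by a Brownian version of Sheffield's cluster swapping \cite[Chapter~8]{She}. No result of the works above is used in the proof.

\subsection{The ensemble and the theorem}

\subsubsection{\bf Reference measure.}
Let $D=[\ell,r]$, and write $|D|=r-\ell$. Let $\bfB^{x,y}_{\ell,r}$ be the unnormalized Brownian bridge measure from $x$ to $y$, whose total mass is the heat kernel. Put
\[
\bfW_D=\int_\bbR\int_\bbR \bfB^{x,y}_{\ell,r}\,\dd x\,\dd y .
\]
This is Brownian motion started from Lebesgue measure, and it is invariant under time reversal. Hence, for $D'\supset D$, continuing a path by independent Brownian motions on both sides of $D$ turns $\bfW_D$ into $\bfW_{D'}$.

\subsubsection{\bf Polymer measures.}
The ensemble with free boundary conditions is the probability measure
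\begin{equation}\label{eq:model}
\bbP_{n,D}(\dd X_1\cdots\dd X_n)\ \propto\ \one_{\{X_1>\dots>X_n>0\text{ on }D\}}
\prod_{i=1}^n \e^{-a\lambda^{i-1}\int_D X_i}\,\bfW_D(\dd X_i).
\end{equation}
It is well defined by Appendix~\ref{app:finite}. For $D=[-T,T]$ it is the measure of \cite{CIW}. We set $X_0\equiv+\infty$ and $X_{n+1}\equiv0$.

\subsubsection{\bf Main result.}
\begin{theorem}\label{thm:main}
Let $a>0$, $\lambda>1$ and $\chi>0$. There are $\theta>0$ and $C<\infty$ such that, for all $n\ge1$ and all $D\supset[-\chi,\chi]$,
\begin{equation}\label{eq:main}
\bbE_{n,D}\Big[\max_{t\in D}\frac{\e^{\theta X_1(t)}}{(1+|t|)^2}\Big]\le C .
\end{equation}
In particular, the laws of $X_1(0)$ form a tight family, and for every $\alpha>0$,
\begin{equation}\label{eq:curved}
\sup_{n\ge1}\ \sup_{D\supset[-\chi,\chi]}\ \bbE_{n,D}\Big[\max_{t\in D}\big[X_1(t)-|t|^\alpha\big]_+\Big]<\infty .
\end{equation}
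\end{theorem}

The last two assertions contain Theorems~1.1 and~3.1 of \cite{CIW}.

\begin{remark}
The restriction $D\supset[-\chi,\chi]$ is tacit in \cite{CIW} and explicit in its restatement in \cite{CIW2}. It cannot be dropped. Shifting $X_1$ by a constant $u\ge0$ in \eqref{eq:model} gives
\[
\bbP_{n,D}\big(\min_D(X_1-X_2)>u\big)=\e^{-a|D|u},
\]
so tightness fails as $|D|\to0$. The same identity shows that no tail bound better than exponential holds uniformly over $D\supset[-\chi,\chi]$.
\end{remark}

\subsection{Scheme of the proof}
We rescale each path so that its tilt becomes $a$, and compare its height with that of the path below.

\subsubsection{\bf Scaling.}
For $\gamma>0$ let $S_\gamma X(t)=\gamma^{1/2}X(t/\gamma)$, $t\in\gamma D$. The map $S_\gamma$ sends $\bfW_D$ to a constant multiple of $\bfW_{\gamma D}$, and it multiplies areas by $\gamma^{3/2}$. So it turns a tilt $\rho$ into $\rho\gamma^{-3/2}$.

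Applying $S_{1/\chi}$ to all paths replaces $a$ by $a\chi^{3/2}$, and affects only the constants $\theta$ and $C$ in \eqref{eq:main}. From now on we therefore assume $|D|\ge1$, and we fix
\[
\theta=a/16,\qquad q=\lambda^{-1/3}<1 .
\]

\subsubsection{\bf One polymer between its neighbours.}
Let $g$ and $h$ be random continuous functions on $D$, with $h\equiv+\infty$ allowed. We call $X$ a \emph{polymer with floor $g$ and ceiling $h$} if its conditional law given $(g,h)$ is proportional to
\[
\one_{\{g<X<h\text{ on }D\}}\,\e^{-a\int_DX}\,\bfW_D(\dd X).
\]
Put $\gamma_k=\lambda^{2(k-1)/3}$ and $Y_k=S_{\gamma_k}X_k$. By \eqref{eq:model} and scaling, for $1\le k\le n$ the path $Y_k$ is a polymer on $\gamma_kD$ with ceiling $S_{\gamma_k}X_{k-1}$ and floor
\begin{equation}\label{eq:floor}
g_k(t)=S_{\gamma_k}X_{k+1}(t)=q\,Y_{k+1}(\lambda^{2/3}t).
\end{equation}

\subsubsection{\bf Comparison with a free bridge.}
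The next lemma, proved in Appendix~\ref{app:swap}, lets us discard the floor and the ceiling.

\begin{lemma}\label{lem:swap}
Let $I\subset J_0\subset J$ be nondegenerate compact intervals, with $I$ in the interior of $J$. Let $U=\mu+B$ and $V=\mu'+B'$, where $B,B'$ are independent Brownian bridges on $J$ from $0$ to $0$, and $\mu,\mu'$ are continuous functions such that $\mu'-\mu$ is affine and strictly positive. Let $g,h$ be deterministic and continuous on $J_0$ (or $h\equiv+\infty$), with $\bbP(g<U<h\text{ on }J_0)>0$. Then for all $u\in\bbR$,
\[
\bbP\big(\max_IU>u\ \big|\ g<U<h\text{ on }J_0\big)\ \bbP(V>g\text{ on }J_0)\ \le\ 2\,\bbP\big(\max_IV>u\big).
\]
\end{lemma}

\subsubsection{\bf The recursion.}
We measure the height of a random continuous function $f$ by
\[
M(f)=\sup_I\ \bbE\big[\e^{\theta\max_If}\big],
\]
where $I$ ranges over the intervals of length one in the domain of $f$. The key estimate is proved in Section~\ref{sec:local}.

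\begin{proposition}\label{prop:one}
There is $C_0=C_0(a)\ge1$ with the following property. If $X$ is a polymer with floor $g$ and any ceiling, on an interval of length at least one, and $M(X)<\infty$, then
\[
M(X)\le C_0\,M(g).
\]
\end{proposition}

By Appendix~\ref{app:finite}, each $M(Y_k)$ is finite. An interval of length $\lambda^{2/3}$ is a union of $N=\lceil\lambda^{2/3}\rceil$ unit intervals. So \eqref{eq:floor} and Jensen's inequality give $M(g_k)\le(N\,M(Y_{k+1}))^q$, and the proposition yields
\[
M(Y_k)\le C_0N\,M(Y_{k+1})^q,\qquad 1\le k\le n .
\]
Since $M(Y_{n+1})=1$ and $q<1$, downward induction on $k$ gives
\begin{equation}\label{eq:uniform}
M(Y_k)\le C_1:=(C_0N)^{1/(1-q)},\qquad 1\le k\le n .
\end{equation}
The constant $C_1$ depends only on $a$ and $\lambda$.

\section{Maxima over unit intervals}\label{sec:local}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Choose an integer $L=L(a)\ge1$ so large that
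\begin{equation}\label{eq:L}
16\,\e^{\theta-\theta^2L}\le\tfrac12 .
\end{equation}
Let $D$ be the domain of $X$, let $h$ be its ceiling, and fix a unit interval $I\subset D$. After translating time, $I=[-\frac12,\frac12]$. Put $J=[-L,L]$ and $J_0=J\cap D$.

If $J$ is not contained in $D$, continue $X$ outside $D$ by independent Brownian motions. This takes care of the free ends. Set
\[
x=X(-L),\qquad y=X(L),\qquad m=\max_{J_0}g .
\]
Each of $x,y$ is the value of $X$ at a point of $D$ plus an independent centred Gaussian variable of variance at most $L$. Also, $J_0$ is a union of at most $2L$ unit intervals. Therefore
\begin{equation}\label{eq:data}
\bbE\,\e^{\theta x},\ \bbE\,\e^{\theta y}\le\e^{\theta^2L/2}M(X),\qquad \bbE\,\e^{\theta m}\le2L\,M(g).
\end{equation}

\smallskip\noindent\emph{Step 1: the tilt lowers the path.}
Let $\calF$ be generated by $g$, $h$ and the values of $X$ outside $(-L,L)$. Given $\calF$, the path $X$ on $J$ is a Brownian bridge from $x$ to $y$, weighted by $\e^{-a\int_{J_0}X}$ and conditioned on $\{g<X<h\text{ on }J_0\}$.

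Weighting a Gaussian measure by the exponential of a linear functional only shifts its mean (the Cameron--Martin formula). So the weighted bridge, before conditioning, is $U=w-p+B$. Here $w$ is the affine function with $w(-L)=x$ and $w(L)=y$, the process $B$ is a bridge on $J$ from $0$ to $0$, and
\[
p(s)=a\int_{J_0}G(s,t)\,\dd t,\qquad G(s,t)=\bbE[B(s)B(t)]=\frac{(L+s\wedge t)(L-s\vee t)}{2L}.
\]
We have $0\le G\le L/2$ on $J\times J$, and $G\ge L/8$ on $I\times I$. Since $I\subset J_0$ and $a=16\theta$,
\begin{equation}\label{eq:dip}
p\le aL^2\ \text{ on }J,\qquad p\ge aL/8=2\theta L\ \text{ on }I .
\end{equation}

\smallskip\noindent\emph{Step 2: removing the constraints.}
Put $K=aL^2+\sqrt L$ and $z=1+\max\{x,\,y,\,m+K\}$. Let $V=z-p+B'$, with $B'$ an independent bridge on $J$ from $0$ to $0$. Its maximum $b=\max_JB'$ satisfies $\bbP(b>u)=\e^{-u^2/L}$ for $u\ge0$, by the reflection principle. By \eqref{eq:dip} and symmetry,
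\[
\bbP(V>g\text{ on }J_0\mid\calF)\ \ge\ \bbP\big(\min_JB'>-\sqrt L\big)=1-\e^{-1}\ge\tfrac12 .
\]
The function $z-w$ is affine and strictly positive, so Lemma~\ref{lem:swap} applies conditionally on $\calF$. Together with \eqref{eq:dip} it gives, for all $u\in\bbR$,
\[
\bbP\big(\max_IX>u\mid\calF\big)\ \le\ 4\,\bbP\big(z-2\theta L+b>u\mid\calF\big).
\]
Now $\theta b\le\theta^2L/2+b^2/(2L)$, and $b^2/L$ is a standard exponential variable. Hence $\bbE\,\e^{\theta b}\le2\e^{\theta^2L/2}$. Integrating the last display against $\theta\e^{\theta u}\dd u$, we obtain
\begin{equation}\label{eq:window}
\bbE\big[\e^{\theta\max_IX}\mid\calF\big]\ \le\ 8\,\e^{\theta z-3\theta^2L/2}
\ \le\ 8\,\e^{\theta-3\theta^2L/2}\big(\e^{\theta x}+\e^{\theta y}+\e^{\theta K}\e^{\theta m}\big).
\end{equation}

\smallskip\noindent\emph{Step 3: closing the bound.}
Take expectations in \eqref{eq:window}, insert \eqref{eq:data}, and take the supremum over $I$. By \eqref{eq:L},
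\[
M(X)\ \le\ 16\,\e^{\theta-\theta^2L}\big(M(X)+L\e^{\theta K}M(g)\big)\ \le\ \tfrac12M(X)+\tfrac12L\e^{\theta K}M(g).
\]
Since $M(X)<\infty$, the claim follows with $C_0=L\e^{\theta K}$.
\end{proof}

\section{The curved maximum}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R=\max_{t\in D}\e^{\theta X_1(t)}(1+|t|)^{-2}$. For each integer $j\ge0$, the set $\{t\in D:\ j\le|t|\le j+1\}$ is covered by two unit intervals contained in $D$. Since $Y_1=X_1$, the bound \eqref{eq:uniform} gives
\[
\bbE_{n,D}[R]\le2C_1\sum_{j\ge0}(1+j)^{-2}\le4C_1 .
\]
This is \eqref{eq:main}. Tightness follows because $1\le\e^{\theta X_1(0)}\le R$. Finally, for all $t\in D$,
\[
\big[X_1(t)-|t|^\alpha\big]_+\ \le\ \frac{\log R}{\theta}+\sup_{s\ge0}\Big(\frac2\theta\log(1+s)-s^\alpha\Big).
\]
The supremum is finite and $\log R\le R$, so \eqref{eq:curved} follows.
\end{proof}

\appendix

\section{Finiteness for fixed \texorpdfstring{$n$ and $D$}{n and D}}\label{app:finite}
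Let $0\le\beta<\rho|D|$. Under $\bfW_D$ write $X=x+Z$, where $x=X(\ell)$ and $Z$ is a Brownian motion started at $0$. Then
\[
\int\one_{\{X>0\}}\,\e^{\beta\max_DX-\rho\int_DX}\,\dd\bfW_D\ \le\ \bbE\big[\e^{(\beta+\rho|D|)\max_D|Z|}\big]\int_0^\infty\e^{-(\rho|D|-\beta)x}\,\dd x<\infty .
\]
Drop the ordering in \eqref{eq:model}, keeping only positivity, and apply this bound to each path.

Taking $\beta=0$ for all paths shows that the normalizing constant in \eqref{eq:model} is finite. It is positive because $\bfW_D^{\otimes n}$ charges every nonempty open set. If $|D|\ge1$, we may instead take $\beta=\theta\lambda^{(k-1)/3}<a\lambda^{k-1}|D|$ for the $k$-th path. This shows that $M(Y_k)<\infty$.

\section{Proof of the comparison lemma}\label{app:swap}

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
Write $J=[c,d]$. The process $\Delta=(V-U)/\sqrt2$ is a Brownian bridge between two positive values $\delta,\delta'$, and it is independent of $U+V$.

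For $t\in I$ define a map $\Phi_t$ on pairs $(U,V)$ as follows. If $\Delta(t)\ne0$ and $\Delta$ has zeros on both sides of $t$, exchange $U$ and $V$ between the nearest zero on the left and the nearest zero on the right. Otherwise do nothing. This changes the sign of one excursion of $\Delta$, and leaves $U+V$ and $U\vee V$ unchanged.

The map $\Phi_t$ preserves the law of $(U,V)$. Indeed, the law of $\Delta$ is proportional to
\[
\int_\bbR\bfB^{\delta,v}_{c,t}\otimes\bfB^{v,\delta'}_{t,d}\,\dd v .
\]
On paths that have a zero, changing the sign up to the first zero carries $\bfB^{v,\delta'}_{t,d}$ to $\bfB^{-v,\delta'}_{t,d}$, by the reflection principle. The same holds on $[c,t]$ with time reversed, and $\dd v$ is invariant under $v\mapsto-v$.

Let $E=\{g<U<h\text{ and }V>g\text{ on }J_0\}$. Suppose that $E$ holds and $U(t)>V(t)$. Since $\Delta$ is positive at both ends of $J$, the exchange takes place. On the part of the exchanged interval that lies in $J_0$ we have $g<V\le U<h$, so $E$ still holds afterwards. Thus $\Phi_t$ maps $E\cap\{U(t)>V(t)\}$ into $E\cap\{V(t)>U(t)\}$.

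Enumerate the rationals of $I$, and let $\tau$ be the first one at which $U\vee V>u$, if there is one. The event $\{\tau=t\}$ is invariant under $\Phi_t$. Hence
\[
\bbP(E,\ \tau=t)\ \le\ 2\,\bbP\big(E,\ \tau=t,\ V(t)\ge U(t)\big)\ \le\ 2\,\bbP\big(E,\ \tau=t,\ \max_IV>u\big).
\]
By continuity, $\tau$ exists whenever $\max_IU>u$. Summing over $t$ and using the independence of $U$ and $V$, we get
\begin{align*}
&\bbP\big(\max_IU>u,\ g<U<h\text{ on }J_0\big)\ \bbP(V>g\text{ on }J_0)=\bbP\big(E,\ \max_IU>u\big)\\
&\qquad\le\ 2\,\bbP\big(E,\ \max_IV>u\big)\ \le\ 2\,\bbP(g<U<h\text{ on }J_0)\ \bbP\big(\max_IV>u\big).\qedhere
\end{align*}
\end{proof}

\end{document}
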